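\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Milnor Numbers of Noncommutative Hypersurface Singularities}
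\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a Milnor algebra and a Milnor number to a homogeneous central element $f$ of an Artin-Schelter regular algebra $D$. We prove a noncommutative version of Milnor's theorem: if $f$ defines a smooth projective hypersurface, then its Milnor number is the dimension of the reduced periodic cyclic homology of $D/(f-1)$. For every PI algebra $D$ we also prove a Jacobian criterion for graded isolated singularities and a Milnor-Orlik formula. Chan, Young and Zhang asked for such a theory, and asked whether a Milnor algebra defined by superpotentials detects isolated singularities. We show that both implications in their question fail.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Milnor \cite{Mi} proved that if a weighted homogeneous polynomial $f$ has an isolated critical point, then the reduced cohomology of the fibre $\{f=1\}$ has the same dimension as the algebra
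$$\mathbb C[x_1,\ldots,x_d]/(\partial f/\partial x_1,\ldots,\partial f/\partial x_d).$$
Two further results make this algebra a basic tool. The Jacobian criterion says that it is finite dimensional exactly when the singularity is isolated. The Milnor-Orlik formula \cite{MO} computes its dimension from the degrees of $f$ and of the variables.

Following Ueyama \cite{Ue}, a noetherian graded algebra $T$ is called a {\it graded isolated singularity} if the category $\tails T$ of \cite{AZ} has finite global dimension. Quadric hypersurfaces with this property are recognized by the semisimplicity of a Clifford algebra, by results of Smith-Van den Bergh \cite{SV} and He-Ye \cite{HY}. In \cite[Section 11]{CYZ}, Chan, Young and Zhang asked for a theory of Milnor and Tjurina algebras of noncommutative hypersurfaces of arbitrary degree. The obstacle is the lack of partial derivatives. They suggested a definition using twisted superpotentials, and asked whether it satisfies the Jacobian criterion \cite[Question 11.4]{CYZ}. In this paper we give a different definition and prove analogues of all three classical results.

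Our setting is as follows. The base field $\Bbbk$ is algebraically closed of characteristic zero. Let $D$ be a noetherian Artin-Schelter regular algebra of global dimension $d$, with generators in any positive degrees. Let $f\in D$ be a regular central element of degree $h>0$. Put
$$T:=D/(f),\qquad F:=D/(f-1),\qquad R:=\Bbbk[f].$$
We regard $F$ as the Milnor fibre. The Hochschild homology and cohomology of $D$ over $R$ are $2$-periodic in degrees $\geq d$, and the periodicity is given by a canonical class $v\in\HH^2(D/R)$ [Lemma \ref{lem1.2}].

\begin{definition}
\label{def0.1}
The {\it Milnor algebra} of $f$ is the $\ZZ_2$-graded algebra
$$\cM(f):=\HH^*(D/R)/(v-1).$$
For $i\in\ZZ_2$, let $\mu_i(f):=\dim\HH_n(D/R)$, where $n\geq d$ and $n\equiv i \bmod 2$. The {\it Milnor number} of $f$ is $\mu(f):=\mu_0(f)+\mu_1(f)$.
\end{definition}

For a commutative isolated singularity these are the usual notions. In general $\mu(f)$ and $\dim\cM(f)$ depend only on the algebra $T$, and they are equal if $D$ is Calabi-Yau [Lemma \ref{lem1.2}]. Here is the main result, in which $\overline{\HP}$ denotes reduced periodic cyclic homology.

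\begin{theorem}
\label{thm0.2}
Suppose that $T$ is a graded isolated singularity and that one of the following holds:
\begin{enumerate}
\item[(a)] $D$ is PI;
\item[(b)] $D$ is Koszul, $D\otimes D^{op}$ is noetherian, and $h=2$;
\item[(c)] the dg category $D^b(\tails T)$ is homologically smooth.
\end{enumerate}
Then $\dim\cM(f)$ and $\mu(f)$ are finite, and
$$\mu_i(f)=\dim\overline{\HP}_{i-1}(F)\qquad\text{for } i\in\ZZ_2 .$$
\end{theorem}

Condition (c) holds, for example, if $\tails T$ is the category of coherent sheaves on a smooth projective variety. This is the case for the central cubic of a $3$-dimensional Sklyanin algebra.

Suppose now that $D$ is PI. Then $D$ is a domain and is finite over its center \cite{SZ}. Choose a positively graded polynomial ring $S=\Bbbk[s_1,\ldots,s_N]$ with a graded homomorphism to the center of $D$, such that $D$ is a finite $S$-module and $f$ comes from $S$. We also write $f$ for a homogeneous preimage in $S$, and $df$ for its gradient. A surjection onto the center serves for all $f$ at once.

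\begin{theorem}
\label{thm0.3}
Let $D$ be PI.
\begin{enumerate}
\item[(1)] $T$ is a graded isolated singularity if and only if $\cM(f)$ is finite dimensional.
\item[(2)] There is a closed subset $\cN\subseteq\mathbb A^N\times\mathbb A^N$, independent of $f$, such that for every closed point $p\in\mathbb A^N$,
$$\operatorname{gldim}T_p=\infty\iff\cM(f)_p\neq0\iff(p,df(p))\in\cN .$$
\end{enumerate}
\end{theorem}

So the singular locus is cut out by fixed polynomials in the $s_i$ and the ordinary partial derivatives $\partial f/\partial s_i$. If $D=S$, then $\cN=\mathbb A^N\times\{0\}$.

In the PI case, Theorem \ref{thm0.2} leads to a count of simple modules. When $\Bbbk=\mathbb C$, put $\chi(\Irr F):=\sum_n n\,\chi(Y_n)$, where $Y_n\subseteq\mathbb C^N$ is the constructible set of points over which $F$ has exactly $n$ simple modules.

\begin{theorem}
\label{thm0.4}
Let $D$ be PI. There is a polynomial $\pi_D$ with rational coefficients such that the following hold whenever $T=D/(f)$ is a graded isolated singularity.
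\begin{enumerate}
\item[(1)] $\mu_0(f)-\mu_1(f)=\pi_D(h)$.
\item[(2)] If $\Bbbk=\mathbb C$, then $\mu_0(f)-\mu_1(f)=1-\chi(\Irr F)$.
\item[(3)] Let $D=\Bbbk_{q_{ij}}[x_1,\ldots,x_d]$ be a skew polynomial ring at roots of unity. For $J\subseteq\{1,\ldots,d\}$, let $r_J$ be the PI degree of the subalgebra generated by $\{x_j\mid j\in J\}$. Then
$$\mu_0(f)-\mu_1(f)=\sum_{J}\frac{(-1)^{|J|}}{r_J^{2}}\prod_{j\in J}\frac{h}{\deg x_j}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem0.5}
\begin{enumerate}
\item[(1)] If all $r_J=1$, part (3) is the Milnor-Orlik formula. For the $(-1)$-skew polynomial ring generated in degree one it reads
$$\mu_0(f)-\mu_1(f)=\tfrac32\left(1-\tfrac h2\right)^d-\tfrac12\left(1+\tfrac h2\right)^d .$$
For $d=2$ this is $-2$ at $h=2$ and $1$ at $h=8$. So the homology of a noncommutative Milnor fibre is not confined to the parity of $d$. The classical parity argument is therefore unavailable, and we use Kaledin's degeneration theorem \cite{Ka} in its place.
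\item[(2)] For commutative $D$, the Hochschild and periodic cyclic homology of matrix factorizations were computed by Dyckerhoff \cite{Dy} and Efimov \cite{Ef}. We use the comparison method of Polishchuk-Positselski \cite{PP} and a case of the Fourier-Laplace duality of Pomerleano-Seidel \cite{PS}. Section \ref{sec5} is modelled on Brieskorn's approach \cite{Br} to Milnor's theorem. The set $\cN$ is a version, in families, of the support varieties of Avramov-Buchweitz \cite{AB}.
\end{enumerate}
\end{remark}

Finally we answer \cite[Question 11.4]{CYZ}. The notation is recalled in Section \ref{sec7}.

\begin{proposition}
\label{pro0.6}
For double twisted superpotentials $(w_1,w_2)$, finiteness of $m(w_1,w_2)$ is neither necessary nor sufficient for $T(w_1,w_2)$ to be a graded isolated singularity.
\end{proposition}

Section \ref{sec1} contains the basic properties of the Milnor algebra, and Theorem \ref{thm0.3} is proven in Section \ref{sec2}. After preparation in Sections \ref{sec3} and \ref{sec4}, we prove Theorem \ref{thm0.2} in Section \ref{sec5}. Theorem \ref{thm0.4} and Proposition \ref{pro0.6} are proven in Sections \ref{sec6} and \ref{sec7}. We end with some questions.

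\section{Preliminaries}
\label{sec1}

Modules are right modules unless stated otherwise. The internal grading coming from $D$ is called the {\it weight}, to distinguish it from homological degree. Weight shifts are usually omitted. We refer to \cite{Lo} for Hochschild and cyclic homology.

The first lemma is due to Shamash \cite{Sh} and Eisenbud \cite[Section 7]{Ei} for commutative rings, and the same proof works in general.

\begin{lemma}
\label{lem1.1}
Let $(P,\partial)$ be a finite projective resolution of a module $X$ over a ring $U$. Let $g_1,\ldots,g_N$ be central elements of $U$ that annihilate $X$.
\begin{enumerate}
\item[(1)] There are endomorphisms $\sigma_\alpha$ of $P$ of degree $2|\alpha|-1$, for $\alpha\in\mathbb N^N$, such that $\sigma_0=\partial$ and $\sigma(\xi):=\sum\xi^\alpha\sigma_\alpha$ satisfies $\sigma(\xi)^2=\sum\xi_ig_i$. In the graded case they can be chosen homogeneous.
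\item[(2)] Let $N=1$ and let $g=g_1$ be regular. Then
$$\widetilde P_i:=\bigoplus_{j\geq0}P_{i-2j}/gP_{i-2j},$$
with the differential induced by $\sigma(1)$, is a projective resolution of $X$ over $U/(g)$. The projections $\widetilde P_i\to\widetilde P_{i-2}$ form a chain map with kernel $P/gP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $|\alpha|$. The required value of $\partial\sigma_\alpha+\sigma_\alpha\partial$ is a chain map that either equals some $g_i$ or has positive degree. In both cases it is null-homotopic.

(2) The homology of $P/gP$ is $X$ in degrees $0$ and $1$, and $\sigma_1$ maps the first copy isomorphically onto the second. Filtering $\widetilde P$ by $j$ gives the assertion.
\end{proof}

We call $\sigma$ a {\it system of homotopies}. Put $D^e:=D^{op}\otimes D$ and $g:=f\otimes1-1\otimes f$. Since $D$ is free over $R$, the element $g$ is regular. With $\Lambda:=D^e/(g)=D^{op}\otimes_RD$, we have
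$$\HH^*(D/R)=\Ext^*_\Lambda(D,D),\qquad\HH_*(D/R)=\Tor^\Lambda_*(D,D).$$
Let $I$ be the kernel of the multiplication map $D^e\to D$. We define $v$ to be the class of the extension
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
0\to D\xrightarrow{\,1\mapsto g\,}I/gI\to\Lambda\to D\to0 .
\end{equation}
From now on $P$ is the minimal free bimodule resolution of $D$. It has length $d$, its terms have finite rank, and $P_0=D^e$.

\begin{lemma}
\label{lem1.2}
Let $\sigma$ be any system of homotopies for $g$ on $P$.
\begin{enumerate}
\item[(1)] Let $W$ be a $\Lambda$-module. In degrees $\geq d$, the groups $\Ext^*_\Lambda(D,W)$ and $\Tor^\Lambda_*(D,W)$ are the homology of the $\ZZ_2$-graded complexes $\Hom_{D^e}(P,W)$ and $P\otimes_{D^e}W$ with differential $\sigma(1)$. The periodicity is induced by $v$ and shifts weights by $h$. The cone of $v:D\to D[2]$ is a shift of $P/gP$.
\item[(2)] $\delta(f)v=0$ for every derivation $\delta$ of $D$. In particular $fv=0$.
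\item[(3)] For $i>d$, we have $\dim\HH^i(T)=\dim\cM(f)$ and $\dim\HH_i(T)=\mu(f)$.
\item[(4)] If $D$ is Calabi-Yau, then $\dim\cM(f)=\mu(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\partial\sigma_1$ is multiplication by $g$ on $P_0$, the composite $\widetilde P_2\to\widetilde P_0\to D$ represents \eqref{E1.1.1}. The assertions follow from Lemma \ref{lem1.1}(2).

(2) The derivation defines a bimodule map $I/gI\to D$ whose restriction to the left term of \eqref{E1.1.1} is multiplication by $\delta(f)$. Hence $\delta(f)v=0$. The Euler derivation gives $\delta(f)=hf$.

(3) We have $\HH^*(T)=\Ext^*_\Lambda(D,T)$ and $\HH_*(T)=\Tor^\Lambda_*(D,T)$. By parts (1) and (2), $f$ annihilates $\HH^i(D/R)$ and $\HH_i(D/R)$ for $i\geq d$, and
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\cM(f)\cong\HH^i(D/R)\oplus\HH^{i+1}(D/R).
\end{equation}
Now use the long exact sequences of $0\to D\xrightarrow{f}D\to T\to0$.

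(4) Up to shift, $\Hom_{D^e}(P,D^e)$ is again a resolution of $D$, and the transpose of $\sigma$ is a system of homotopies on it. Apply part (1).
\end{proof}

If $D$ is a commutative polynomial ring, then the complexes in part (1) with $W=D$ are Koszul complexes on the partial derivatives of $f$. So Definition \ref{def0.1} extends the classical one.

\section{Proof of Theorem \ref{thm0.3}}
\label{sec2}

For finitely generated graded modules $X,Y$ over a noetherian graded algebra $U$, we have, by \cite[Proposition 7.2]{AZ},
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
\underline{\Ext}^i_{\tails U}(X,Y):=\bigoplus_n\Ext^i_{\tails U}(X,Y(n))=\varinjlim_m\Ext^i_U(X_{\geq m},Y).
\end{equation}

\begin{lemma}
\label{lem2.1}
Suppose that $U$ is finite over a central graded polynomial ring in $N$ variables.
\begin{enumerate}
\item[(1)] If $\Ext^i_U(X,Y)$ is finite dimensional for all $i\geq e$, then $\underline{\Ext}^i_{\tails U}(X,Y)=0$ for all $i\geq e+N$.
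\item[(2)] If $\underline{\Ext}^i_{\tails U}(X,Y)=0$, then $\Ext^i_U(X,Y)$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups \eqref{E2.0.1} are the hypercohomology of $\RHom_U(X,Y)$ on $\mathbb A^N\setminus\{0\}$. The \v{C}ech complex gives part (1). In part (2), the local cohomology sequence shows that the finitely generated module $\Ext^i_U(X,Y)$ is supported at the origin.
\end{proof}

In the rest of this section $D$ is PI. Apply Lemma \ref{lem1.1}(1) to $P$ and the elements $g_i:=s_i\otimes1-1\otimes s_i$. These elements vanish in $\Lambda_S:=D^{op}\otimes_SD$. Therefore
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\mathbf P:=\big((P\otimes_{D^e}\Lambda_S)[\xi_1,\ldots,\xi_N],\ \sigma(\xi)\big)
\end{equation}
is a $\ZZ_2$-graded complex of finitely generated projective $\Lambda_S[\xi]$-modules. Let $\cN\subseteq\Spec S[\xi]$ be the support of the homology of its endomorphism complex. This set is closed, and its complement consists of the points at which $\mathbf P$ is contractible.

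\begin{proof}[Proof of Theorem \ref{thm0.3}]
(2) Write $g=\sum b_ig_i$ with $b_i\in S\otimes S$. The image of $b_i$ in $S$ is $\partial f/\partial s_i$. The maps $\sum_{|\alpha|=j}b^\alpha\sigma_\alpha$ form a system of homotopies for $g$. By Lemma \ref{lem1.2}(1), $\Ext$ and $\Tor$ in degrees $\geq d$, with coefficients in a $\Lambda_S$-module, are computed by the specialization $\mathbf P_f$ of $\mathbf P$ at $\xi=df$.

The simple $\Lambda_S$-modules over $p$ are the modules $W=\Hom_\Bbbk(L,L')$, where $L,L'$ are simple $D$-modules over $p$. We compare each of the three conditions with
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
\Ext^i_\Lambda(D,W)=0\quad\text{for all such $W$ and all $i\geq d$}.
\end{equation}

Localize $\mathbf P$ at $(p,df(p))$. Condition \eqref{E2.1.2} says that this complex is acyclic, and hence contractible, modulo the Jacobson radical. If $c$ lifts a contracting homotopy, then $\sigma c+c\sigma$ is invertible by Nakayama's lemma, and so the complex itself is contractible. The converse is clear. Thus \eqref{E2.1.2} is equivalent to $(p,df(p))\notin\cN$.

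If $(p,df(p))\notin\cN$, then $\mathbf P_f$ is contractible at $p$, so $\cM(f)_p=0$. Conversely, if $\cM(f)_p=0$, then $zv^j=0$ for some $j$ and some $z\in S$ with $z(p)\neq0$. Both $z$ and $v$ act injectively on $\Ext^{\geq d}_\Lambda(D,W)$, so \eqref{E2.1.2} holds.

If $f(p)\neq0$, then $T_p=0$, and $\cM(f)_p=0$ by Lemma \ref{lem1.2}(2). If $f(p)=0$, then $L\otimes_D\widetilde P$ is a projective resolution of $L$ over $T$, whence $\Ext^i_\Lambda(D,W)=\Ext^i_T(L,L')$. By periodicity, \eqref{E2.1.2} holds if and only if $T_p$ has finite global dimension. In that case the global dimension is less than $d$.

(1) Suppose that $\cM(f)$ is finite dimensional. It is a graded $S$-module by \eqref{E1.2.1}, so it is supported at the origin. By part (2), $\Ext^i_T(X,Y)$ is finite dimensional for all finitely generated graded $X,Y$ and all $i\geq d$. By Lemma \ref{lem2.1}(1), $T$ is a graded isolated singularity.

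Conversely, let $T$ be a graded isolated singularity, let $p\neq0$, and let $L$ be the direct sum of the simple $T$-modules over $p$. Make $X:=L[t]$ a graded $T$-module by $(lt^n)a=(la)t^{n+\deg a}$. It is finitely generated because $p\neq0$. By Lemma \ref{lem2.1}(2), $\Ext^i_T(X,X)_p=0$ for $i\gg0$. The exact sequence
$$0\to X\xrightarrow{t-1}X\to L\to0$$
then gives $\Ext^i_T(L,L)=0$ for $i\gg0$. By part (2), $\cM(f)_p=0$. Since $\cM(f)$ is a finite $S$-module, it is finite dimensional.
\end{proof}

\begin{remark}
\label{rem2.2}
The criterion extends to a homogeneous normal element $w$ of a PI algebra $D$. Let $\tau$ be conjugation by $w$. It is a semisimple operator on the quotient division algebra of $D$, which is finite dimensional over its center. Its eigenvalues on $D$ form a finite multiplicatively closed set, so $\tau$ has finite order. The element $w\tau^{-1}$ is central in $D\#\langle\tau\rangle$. The proof above applies to this algebra, since it only needs a finite resolution by finitely generated graded projective bimodules. Finite global dimension of $\tails$ is unchanged by forming a skew group algebra. So $D/(w)$ is a graded isolated singularity if and only if $\cM(w\tau^{-1})$ is finite dimensional.
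\end{remark}

\section{Preparation, part one}
\label{sec3}

We return to a general $D$. The hypotheses of Theorem \ref{thm0.2} are used only through the following property.

\begin{definition}
\label{def3.1}
We call $f$ {\it nondegenerate} if some power $v^j:D\to D[2j]$ factors, in the derived category of graded $\Lambda$-modules, through a shift of a finite dimensional module.
\end{definition}

\begin{lemma}
\label{lem3.2}
Under the hypotheses of Theorem {\rm\ref{thm0.2}}, $f$ is nondegenerate.
\end{lemma}

\begin{proof}
In cases (a) and (b) the algebra $\Lambda$ is noetherian, and it suffices to show that $\underline{\Ext}^i_{\tails\Lambda}(D,D)=0$ for $i\gg0$. Indeed, by \eqref{E2.0.1}, some $v^j$ then vanishes on some $D_{\geq m}$, and so factors through $D/D_{\geq m}$.

\medskip
\noindent Case (a): By Theorem \ref{thm0.3}(1), $\Ext^i_\Lambda(D,D)$ is finite dimensional for $i\geq d$. Apply Lemma \ref{lem2.1}(1) to $\Lambda$.

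\medskip
\noindent Case (b): We may assume $d\geq2$. By \cite[Theorem 0.2]{HY}, a regular central quadric in a noetherian Koszul Artin-Schelter regular algebra of dimension at least two defines a graded isolated singularity if and only if its Clifford deformation is $\ZZ_2$-graded semisimple. The Clifford deformation of $(D^e,g)$ is isomorphic to the $\ZZ_2$-graded tensor product of that of $(D,f)$ and its opposite algebra. So it is semisimple, and $\Lambda$ is a graded isolated singularity.

\medskip
\noindent Case (c): Let $T^\circ$ be the cone of the bimodule map $\mathrm R\Gamma_{\mathfrak m}(T)\to T$, where $\mathfrak m=T_{\geq1}$. Since $T$ is Artin-Schelter Gorenstein, $\mathrm R\Gamma_{\mathfrak m}(T)$ is a shift of a twist of the graded dual of $T$. In particular it is a shift of a union of finite dimensional bimodules.

We claim that $\HH^i(T,T^\circ)=0$ for $i\gg0$. Let $\mathcal T$ be the category of graded free modules $T(a)$, $a\in\ZZ$, and let $\mathcal A$ be the full dg subcategory of $D^b(\tails T)$ on the same objects. The morphism complexes of $\mathcal A$ are the weight components of $T^\circ$. Since $\tails T$ has finite global dimension, $\mathcal A$ generates $D^b(\tails T)$, so $\mathcal A$ is smooth. Its diagonal bimodule is thus a summand of a finite extension of shifts of representable bimodules. As $T^\circ$ has bounded cohomology, $\HH^i(\mathcal A,T^\circ(n))$ vanishes for $i$ beyond a bound independent of $n$. The functor $\mathcal T\to\mathcal A$ induces a localization of derived categories, so these groups equal $\HH^i(\mathcal T,T^\circ(n))$. Finally, graded $T$-bimodules are $\ZZ$-equivariant $\mathcal T$-bimodules, and the group $\ZZ$ has cohomological dimension one. This proves the claim.

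Let $\rho:D\to T$ be the quotient map. By the claim, for large $j$, the class $\rho v^j\in\Ext^{2j}_\Lambda(D,T)=\HH^{2j}(T)$ lifts to $\mathrm R\Gamma_{\mathfrak m}(T)$. The terms of $\widetilde P$ are finitely generated, so $\rho v^j$ factors through a shift of a finite dimensional bimodule. Since $fv=0$, the map $v$ factors through $\rho$. Hence $v^{j+1}$ factors through $\rho v^j$, as required.
\end{proof}

\begin{lemma}
\label{lem3.3}
If $f$ is nondegenerate, then $\dim\cM(f)$ and $\mu(f)$ are finite.
\end{lemma}

\begin{proof}
The cone of $v$ is a bounded complex of free modules. So in large degrees $v^j$ induces isomorphisms on $\Tor^\Lambda_*(D,D)$ through the second variable. It does the same on the graded commutative ring $\Ext^*_\Lambda(D,D)$. These isomorphisms factor through groups $\Tor^\Lambda_i(D,W)$ and $\Ext^i_\Lambda(D,W)$ with $W$ finite dimensional, and such groups are finite dimensional.
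\end{proof}

\section{Preparation, part two}
\label{sec4}

In this section $f$ is nondegenerate. For a dg algebra $E$, let $(C(E),b,B)$ be its normalized mixed Hochschild complex. Let $C^\Pi(E)$ be the version formed with the direct product over the length of chains. We call a mixed complex $C$ {\it degenerate} if every $b$-homology class lifts to a cycle of $(C[[u]],b+uB)$. Equivalently, the homology of $C[[u]]$ has no $u$-torsion. This property is preserved by quasi-isomorphisms and passes to direct summands. Kaledin's theorem \cite[Theorem 5.4]{Ka} states that $C(E)$ is degenerate for every smooth and proper $\ZZ$-graded dg algebra $E$ in characteristic zero.

The curved algebra $(D,f)$ has the $\ZZ_2$-graded mixed complex
$$C^\Pi(D,f):=\Big(\prod_nC_n(D),\ b+b_f,\ B\Big),$$
where
$$b_f(a_0[a_1|\cdots|a_n])=\sum_{r=0}^n(-1)^ra_0[a_1|\cdots|a_r|f|a_{r+1}|\cdots|a_n].$$
Other sign conventions replace $f$ by $-f$. This makes no difference, since a graded automorphism of $D$ exchanges the two.

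Let $Q$ be the minimal free resolution of $\Bbbk_D$, with a homogeneous system of homotopies $\sigma$ for $f$. Then $M:=(Q,\sigma(1))$ is a matrix factorization of $f$. Put $M^\vee:=\Hom_D(M,D)$, and let
$$E:=\End_D(M)=M\otimes_DM^\vee ,$$
which is a $\ZZ_2$-graded dg algebra.

\begin{lemma}
\label{lem4.1}
The dg algebra $E$ is smooth and proper. The mixed complexes $C(E)$ and $C^\Pi(D,f)$ are quasi-isomorphic.
\end{lemma}

\begin{proof}
We use absolute derived categories \cite{PP}. These are the homotopy categories of curved modules, modulo the thick subcategory generated by totalizations of short exact sequences.

The augmentation $M\to\Bbbk$ is an isomorphism in the absolute derived category. Indeed, its kernel is filtered by the subobjects $Q_{\geq i}+\partial Q_i$ for $i\geq1$. The successive quotients $Q_i/\partial Q_{i+1}\oplus\partial Q_i$ are contractible, because one component of the differential is bijective. It follows that $E$ is quasi-isomorphic to the finite dimensional complex $\Hom_D(M,\Bbbk)$. So $E$ is proper.

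Let $\mathcal D$ be the absolute derived category of $\ZZ_2$-graded $D$-bimodules with an odd endomorphism of square $-g$. Since $D$ is Artin-Schelter regular, $Q^\vee\otimes Q$ is a shift of a bimodule resolution of $\Bbbk$. The same filtration shows that $M^\vee\otimes M$ is isomorphic in $\mathcal D$ to a shift of $\Bbbk$.

Reducing degrees modulo $2$ gives an exact functor from the bounded derived category of $\Lambda$-modules to $\mathcal D$. It sends $\Lambda$ to zero, because $\Lambda$ is the cokernel of an injection between the two contractible rank one factorizations of $-g$. By Lemma \ref{lem1.2}(1), it therefore inverts $v$. By nondegeneracy, $D$ is a direct summand in $\mathcal D$ of a shift of a finite dimensional graded bimodule. Hence $D$ lies in the thick subcategory generated by $M^\vee\otimes M$.

Apply the exact functor $M\otimes_D-\otimes_DM^\vee$. We find that $E$ lies in the thick subcategory generated by $E\otimes E$ in the absolute derived category of dg $E$-bimodules. In particular $E$ is smooth.

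The Hochschild complexes $C(E,Y)$ and $C^\Pi(E,Y)$ are exact in the bimodule $Y$, so both define functors on this absolute derived category. For $Y=E\otimes E$, the contracting homotopy of the bar resolution identifies both with $E$. Hence $C(E)\to C^\Pi(E)$ is a quasi-isomorphism.

Finally, consider the curved dg category with the two objects $M$ and $D$. Each object is obtained from the other by direct sums, summands, shifts and twists of the differential. A fully faithful strict functor whose image generates in this sense induces a quasi-isomorphism of the mixed complexes $C^\Pi$, see \cite{PP}, \cite[Section 3.3]{Ef} and \cite[Section 3]{BW}. Therefore $C^\Pi(E)\simeq C^\Pi(D,f)$.
\end{proof}

\begin{lemma}
\label{lem4.2}
The mixed complex $C^\Pi(D,f)$ is degenerate.
\end{lemma}

\begin{proof}
By Lemma \ref{lem4.1} we may consider $C(E)$ instead. The map $\sigma_j$ has homological degree $2j-1$ and weight $jh$. So $E$ is graded by $G:=\ZZ^2/\ZZ(2,h)$, and its differential has degree $(-1,0)$. In particular $C(E)=\bigoplus_{c\in\ZZ_h}C(E)_c$, according to the weight modulo $h$.

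\medskip
\noindent{\bf Claim:} If $A$ is a $G$-graded dg algebra that is smooth and proper as a $\ZZ_2$-graded dg algebra, then $C(A)_0$ is degenerate.

\noindent{\bf Proof of Claim:} Let $\widetilde A$ be the $\ZZ$-graded dg category with objects $0,\ldots,h-1$, in which the morphisms $a\to a'$ of degree $n$ are $A_{(n,a'-a)}$. After reducing degrees modulo $2$, the sum of its morphism complexes is the skew group algebra of $A$ by a cyclic group of order $h$. This is smooth and proper, since the characteristic is zero. For $\ZZ$-graded dg bimodules $X,Y$ with reductions $\bar X,\bar Y$, we have
$$\Hom(\bar X,\bar Y)=\Hom\Big(X,\bigoplus_jY[2j]\Big)$$
in the derived categories. So $X$ is compact whenever $\bar X$ is. Thus $\widetilde A$ is smooth and proper, and $C(\widetilde A)$ is degenerate by Kaledin's theorem. Forgetting the objects gives a map of mixed complexes $C(\widetilde A)\to C(A)_0$. It is split by averaging over the $h$ lifts of a chain. The claim follows.

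\medskip
It remains to treat $c\neq0$. Let $E'$ be the dg algebra attached in the same way to $z^h\in\Bbbk[z]$. It is smooth and proper. Its Hochschild homology is odd, with basis $z^{i-1}dz$ for $1\leq i\leq h-1$ \cite{Dy}. So $C(E')_{-c}[[u]]$ is homotopy equivalent to a shift of $\Bbbk[[u]]$. The K\"unneth map
$$(C(E)\otimes C(E'))[[u]]\to C(E\otimes E')[[u]]$$
is a quasi-isomorphism that preserves weights, see \cite[Section 4.3]{Lo} and \cite{Sk}. Therefore the homology of $C(E)_c[[u]]$ is a direct summand of that of $C(E\otimes E')_0[[u]]$. The latter has no $u$-torsion by the Claim.
\end{proof}

We now pass to the normalized mixed complex $C(D/R)$ of the $R$-algebra $D$. Let $C^f$ be the $\ZZ$-graded mixed complex with
$$C^f_i:=\bigoplus_{j\geq0}C_{i-2j}(D),$$
where the $j$th summand has its weights raised by $jh$. We view $C^f_i$ as the quotient of the part of $C^\Pi(D,f)$ of parity $i$ by the chains of length $>i$. The operators on $C^f$ are those induced by $b+b_f$ and $B$. The next lemma is a case of the duality in \cite{PS}, for which we include a proof.

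\begin{lemma}
\label{lem4.3}
There is a quasi-isomorphism of mixed complexes $C^f\to C(D/R)$ that preserves weights.
\end{lemma}

\begin{proof}
Let $K:=D[t]\langle\epsilon\rangle$, where $\epsilon$ has homological degree $1$, commutes with $D[t]$, and satisfies $\epsilon^2=0$ and $\partial\epsilon=\pm(f-t)$. Both $t$ and $\epsilon$ have weight $h$. The map $K\to D$ with $t\mapsto f$ is a quasi-isomorphism of flat $\Bbbk[t]$-algebras. So $C(K/\Bbbk[t])\to C(D/R)$ is a quasi-isomorphism.

Define $\Phi:C^f\to C(K/\Bbbk[t])$ on the $j$th summand as the shuffle product with $[\epsilon|\cdots|\epsilon]$, where $\epsilon$ occurs $j$ times. Thus $\Phi$ inserts $j$ copies of $\epsilon$ in all possible ways, without signs. It commutes with $B$, as both composites sum over the same words. The terms of the Hochschild differential that multiply $\epsilon$ by a neighbour cancel or vanish. The internal differential replaces one $\epsilon$ by $\pm f$, since $t$ is a scalar and the complex is normalized. For the appropriate sign of $\partial\epsilon$, this gives $\Phi b_f$. Hence $\Phi$ is a map of mixed complexes.

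Filter both sides by the total weight of the entries from $D$. This filtration is finite in each weight. Passing to the associated graded complexes removes $b_f$, and replaces $K$ by $D\otimes K'$, where $K'=\Bbbk[t]\langle\epsilon\rangle$ and $\partial\epsilon=\mp t$. Now
$$C(K'/\Bbbk[t])=\bigoplus_{j\geq0}K'\cdot[\epsilon|\cdots|\epsilon]$$
as a complex, and $K'\simeq\Bbbk$. By the Eilenberg-Zilber theorem the associated graded map of $\Phi$ is a quasi-isomorphism. So is $\Phi$.
\end{proof}

\begin{proposition}
\label{pro4.4}
For $i\geq d$, every class in $\HH_i(D/R)$ of a given weight lifts to the negative cyclic homology of that weight component of $C(D/R)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem4.3} we may start with a cycle $(x_i,x_{i-2},\ldots)$ in $C^f_i$. Then $b_fx_i$ is a $b$-cycle in $C_{i+1}(D)$. Since $\HH_n(D)=0$ for $n>d$, it equals $-bx_{i+2}$ for some $x_{i+2}$. Continuing in this way, we extend the given cycle to a cycle of $C^\Pi(D,f)$. By Lemma \ref{lem4.2}, this extends to a cycle $\sum y_ru^r$ of $b+uB$. Project $y_r$ to $C^f_{i+2r}$ and take the component of the given weight.
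\end{proof}

\section{Proof of Theorem \ref{thm0.2}}
\label{sec5}

By Lemmas \ref{lem3.2} and \ref{lem3.3}, only the formula for $\mu_i(f)$ remains to be proven. Let $\overline C:=C(D/R)/R$ be the reduced mixed complex, and let $H_i$ be its cyclic homology. The graded $R$-modules $H_i$ play the role of the Brieskorn lattice.

Each $\overline C_i$ is a free $R$-module concentrated in weights $\geq i$. The quotients $\overline C/f\overline C$ and $\overline C/(f-1)\overline C$ are the reduced mixed complexes of $T$ and $F$. By definition, $\overline{\HP}_*(F)$ is the periodic homology of the second one.

\begin{lemma}
\label{lem5.1}
Let $i>d$.
\begin{enumerate}
\item[(1)] $H_{i-1}$ is a finitely generated $R$-module.
\item[(2)] There is an exact sequence $0\to H_{i+1}\to H_{i-1}\to\HH_i(D/R)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Goodwillie's theorem \cite{Go}, \cite[Theorem 4.1.13]{Lo}, Connes' periodicity map is zero on the reduced cyclic homology of a connected graded algebra in characteristic zero.

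(1) This gives the second of the injections
$$H_{i-1}/fH_{i-1}\hookrightarrow\overline{\HC}_{i-1}(T)\hookrightarrow\HH_i(T).$$
The last space is finite dimensional by Lemmas \ref{lem1.2}(3) and \ref{lem3.3}. Apply the graded Nakayama lemma.

(2) By the same theorem, each weight component of $\overline C/f\overline C$ has zero periodic homology. By induction on the weight, so does each weight component of $\overline C$. The composite from negative cyclic to Hochschild to cyclic homology factors through periodic homology. By Proposition \ref{pro4.4}, the map $\HH_i(D/R)\to H_i$ is therefore zero for every $i>d$. The assertion now follows from Connes' exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $i>d$, and let $a(t)$ be the Hilbert series of $\HH_i(D/R)$. It is a polynomial with $a(1)=\mu_i(f)$. By Lemma \ref{lem1.2}(1), the Hilbert series of $\HH_{i+2j}(D/R)$ is $t^{jh}a(t)$. Since $H_n$ lies in weights $\geq n$, repeated use of Lemma \ref{lem5.1}(2) shows that $H_{i-1}$ has Hilbert series
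$$\frac{a(t)}{1-t^h}.$$
So the finitely generated graded $R$-module $H_{i-1}$ has rank $\mu_i(f)$.

The element $f-1$ acts injectively on every graded $R$-module, and bijectively on its torsion submodule. Hence
$$\overline{\HC}_{i-1}(F)=H_{i-1}/(f-1)H_{i-1}$$
has dimension $\mu_i(f)$. In the same way $\HH_n(F)=0$ for $n>d$, since $f$ annihilates $\HH_n(D/R)$. Therefore $\overline{\HC}_{i-1}(F)=\overline{\HP}_{i-1}(F)$ for $i\gg0$, and the formula follows.
\end{proof}

\section{Proof of Theorem \ref{thm0.4}}
\label{sec6}

The following lemma is a consequence of work of Kazhdan-Nistor-Schneider \cite{KNS} and Baum-Nistor \cite{BN}.

\begin{lemma}
\label{lem6.1}
If $U$ is a finite algebra over $\mathbb C[s_1,\ldots,s_N]$, then
$$\dim\HP_0(U)-\dim\HP_1(U)=\chi(\Irr U).$$
\end{lemma}

\begin{proof}
We use noetherian induction. Neither side changes on factoring out a nilpotent ideal \cite{Go}, so let $U$ be semiprime, with center $Z$. Choose a regular element $z\in Z$ such that $U[z^{-1}]$ is Azumaya. The inclusion of nonunital algebras $zZ\to zU$ induces a bijection of primitive spectra. Such a spectrum preserving morphism of finite type algebras induces an isomorphism on $\HP_*$ \cite{BN}. The Euler characteristic of $\HP_*(zZ)$ is $\chi(\Spec Z[z^{-1}])$ \cite{KNS}, and this is the contribution to $\chi(\Irr U)$ of the simple modules not killed by $z$. Now apply excision \cite{CQ} and the induction hypothesis for $U/zU$.
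\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
(1) Let $S$ map onto the center of $D$, and put $a_i:=\deg s_i$. Let $\mathcal H_0,\mathcal H_1$ be the homology modules of $\mathbf P\otimes_{\Lambda_S}D$, with $\mathbf P$ as in \eqref{E2.1.1}. They are finite $S[\xi]$-modules, supported in $\cN$ and independent of $f$.

Give $\xi_i$ weight $-a_i$ and homological degree $-2$, so that $\sigma(\xi)$ is homogeneous. Write the homological degree in $\mathcal H_e$ as $e-2l$. Then $\mathcal H_e$ is bigraded by the weight $w$ and by $l$, with $s_i$ in bidegree $(a_i,0)$ and $\xi_i$ in bidegree $(-a_i,1)$. Take a finite bigraded free resolution of $\mathcal H_e$. Let $\kappa_e(t,t')$ be the alternating sum of the monomials $t^wt'^{\,l}$ over its generators, and put $\kappa:=\kappa_0-\kappa_1$.

The elements $\xi_i-\partial f/\partial s_i$ are homogeneous for the grading $w+hl$. They form a regular sequence on each term of $\mathbf P\otimes_{\Lambda_S}D$, and the quotient of $S[\xi]$ by them is $S$. So there is a spectral sequence from $\Tor^{S[\xi]}_j(\mathcal H_e,S)$, $0\leq j\leq N$, to the homology of $\mathbf P_f\otimes_{\Lambda_S}D$. By Theorem \ref{thm0.3}, these $\Tor$ groups are supported at the origin, hence finite dimensional. Computing their Hilbert series from the resolutions, we obtain
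$$\mu_0(f)-\mu_1(f)=\sum_{e,j}(-1)^{e+j}\dim\Tor^{S[\xi]}_j(\mathcal H_e,S)=\lim_{t\to1}\frac{\kappa(t,t^h)}{\prod_i(1-t^{a_i})}.$$
The limit is the coefficient of $z^N$ in $\kappa(\exp z,\exp hz)$, divided by $\prod_i(-a_i)$. This is a polynomial in $h$.

(2) Combine Theorem \ref{thm0.2} with Lemma \ref{lem6.1}.

(3) Choose $\ell$ such that every $y_j:=x_j^\ell$ is central. By part (1), it suffices to check the formula for one element $f$ in each of infinitely many degrees. Let $f=\sum y_j^{m_j}$, where $m_j\ell\deg x_j=h$ for all $j$. Apply Lemma \ref{lem1.2}(2) to the derivations given by the $\ZZ^d$-grading. It shows that each $y_j^{m_j}$ annihilates $\cM(f)$. So $T$ is a graded isolated singularity by Theorem \ref{thm0.3}. The pair $(D,f)$ is defined over $\overline{\mathbb Q}$, so we may take $\Bbbk=\mathbb C$ and use part (2).

Consider a point at which $y_j\neq0$ exactly for $j\in J$. The $x_j$ with $j\notin J$ act as zero on the simple modules over this point. These modules are thus the simple modules of a twisted group algebra of $\ZZ_\ell^J$, and all have dimension $r_J$. So there are $\ell^{|J|}/r_J^2$ of them. For $J\neq\emptyset$, the points of this type on $\{f=1\}$ form an unramified cover, of degree $\prod_{j\in J}m_j$, of
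$$\Big\{u\in(\mathbb C^\times)^J\ \Big|\ \sum u_j=1\Big\}.$$
This variety has Euler characteristic $(-1)^{|J|-1}$. Therefore
$$\chi(\Irr F)=\sum_{J\neq\emptyset}\frac{(-1)^{|J|-1}}{r_J^2}\prod_{j\in J}\ell m_j,$$
and the assertion follows.
\end{proof}

\section{Proof of Proposition \ref{pro0.6}}
\label{sec7}

We recall \cite[Definition 11.3]{CYZ}. A twisted superpotential is an element of a free algebra that is invariant under cyclic rotation, up to a linear automorphism applied to the rotated letter. For a pair $(w_1,w_2)$ of double twisted superpotentials, the derivatives of $w_1$ of some order define a noetherian Artin-Schelter regular algebra $D$, in which $w_2$ is normal and regular. One puts $T(w_1,w_2):=D/(w_2)$ and $m(w_1,w_2):=\dim D/(\partial w_2)$, where the derivatives delete the first letter of a word. Every Koszul Artin-Schelter regular algebra arises from some $w_1$ \cite{DV}. Every symmetric tensor of degree two is a superpotential.

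\begin{proof}[Proof of Proposition \ref{pro0.6}]
First let $D=\Bbbk_{-1}[x,y,z]$ and $w_2=x^2+yz+zy$. The derivatives of $w_2$ are $x,y,z$, so $m(w_1,w_2)=1$. On the other hand $T=D/(x^2)$. The free resolution
$$\cdots\xrightarrow{x}T\xrightarrow{x}T\to T/xT\to0$$
stays minimal at every point of the support of $T$, since $x$ is normal and nilpotent. By Theorem \ref{thm0.3}, $T$ is not a graded isolated singularity.

Next let
$$D=\Bbbk\langle x,y\rangle[z_1,z_2]/(xy+yx-z_1z_2),\qquad w_2=x^2+y^2+z_2^2 .$$
This iterated Ore extension is a noetherian Koszul Artin-Schelter regular algebra. It is finite over the central subring $S=\Bbbk[x^2,y^2,z_1,z_2]$. We have $D/(\partial w_2)=\Bbbk[z_1]$, so $m(w_1,w_2)=\infty$.

Let $f\in S$ be the image of $w_2$. The algebra $D$ has gradings in which $(x,y,z_1,z_2)$ have degrees $(1,0,1,0)$, $(0,1,1,0)$ and $(0,0,-1,1)$. By Lemma \ref{lem1.2}(2), $\cM(f)$ is annihilated by $x^2$, $y^2$ and $z_2^2$. So it is supported on the $z_1$-axis. At a point $p\neq0$ of this axis, $f$ has the same gradient as $f':=x^2+y^2$. The algebra
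$$(D/(f'))[z_1^{-1}]\cong\Bbbk\langle x,y\rangle/(x^2+y^2)\otimes\Bbbk[z_1^{\pm1}]$$
has finite global dimension. Applying Theorem \ref{thm0.3}(2) to $f'$ and then to $f$, we get $\cM(f)_p=0$. Hence $T$ is a graded isolated singularity by Theorem \ref{thm0.3}(1).
\end{proof}

\begin{example}
\label{ex7.1}
By \cite[Example 11.5]{CYZ}, the fixed ring of $\mathbb C_{-1}[x_0,x_1]$ under the transposition is $D/(f)$, where $D=\mathbb C\langle x,y\rangle/(x^2y-yx^2,xy^2-y^2x)$. In terms of the central elements $a=x^2$, $b=y^2$ and $c=xy+yx$, we have $f=2a^3-3ac+4b$. The surface $\{f=1\}$ is a plane. Over a point of it, $F$ has one simple module if $c^2\neq4ab$, and two $1$-dimensional modules otherwise. The $1$-dimensional modules form the curve $2(x^3-y)(x^3-2y)=1$, whose Euler characteristic is $-4$. So $\chi(\Irr F)=1-2=-1$, and $\mu_0(f)-\mu_1(f)=2$. In particular $\mu(f)$ is even, and differs from the value $m(w_1,w_2)=5$ found in \cite{CYZ}.
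\end{example}

\section{Some questions and comments}
\label{sec8}

We have not proven Theorem \ref{thm0.2} for a graded isolated singularity satisfying none of the conditions (a), (b), (c), and we know no example of one. A positive answer to the next question would remove these conditions.

\begin{question}
\label{que8.1}
If $T$ is a graded isolated singularity, is $f$ always nondegenerate in the sense of Definition \ref{def3.1}?
\end{question}

Theorem \ref{thm0.4} determines only the difference $\mu_0(f)-\mu_1(f)$.

\begin{question}
\label{que8.2}
Let $D$ be PI. Are $\mu_0(f)$ and $\mu_1(f)$ separately given by polynomials in $h$? Is $\cN$ a Lagrangian subvariety of the cotangent bundle of $\mathbb A^N$?
\end{question}

\begin{thebibliography}{CYZ}

\bibitem[AZ]{AZ} M. Artin and J.J. Zhang, Noncommutative projective schemes, Adv. Math. {\bf 109} (1994), 228--287.

\bibitem[AB]{AB} L.L. Avramov and R.-O. Buchweitz, Support varieties and cohomology over complete intersections, Invent. Math. {\bf 142} (2000), 285--318.

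\bibitem[BN]{BN} P. Baum and V. Nistor, Periodic cyclic homology of Iwahori-Hecke algebras, K-Theory {\bf 27} (2002), 329--357.

\bibitem[Br]{Br} E. Brieskorn, Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen, Manuscripta Math. {\bf 2} (1970), 103--161.

\bibitem[BW]{BW} M.K. Brown and M.E. Walker, A Chern-Weil formula for the Chern character of a perfect curved module, arXiv:1806.08484.

\bibitem[CYZ]{CYZ} K. Chan, A. Young and J.J. Zhang, Noncommutative cyclic isolated singularities, Trans. Amer. Math. Soc. {\bf 373} (2020).

\bibitem[CQ]{CQ} J. Cuntz and D. Quillen, Excision in bivariant periodic cyclic cohomology, Invent. Math. {\bf 127} (1997), 67--98.

\bibitem[DV]{DV} M. Dubois-Violette, Multilinear forms and graded algebras, J. Algebra {\bf 317} (2007), 198--225.

\bibitem[Dy]{Dy} T. Dyckerhoff, Compact generators in categories of matrix factorizations, Duke Math. J. {\bf 159} (2011), 223--274.

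\bibitem[Ef]{Ef} A.I. Efimov, Cyclic homology of categories of matrix factorizations, arXiv:1212.2859.

\bibitem[Ei]{Ei} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, Trans. Amer. Math. Soc. {\bf 260} (1980), 35--64.

\bibitem[Go]{Go} T.G. Goodwillie, Cyclic homology, derivations, and the free loopspace, Topology {\bf 24} (1985), 187--215.

\bibitem[HY]{HY} J.-W. He and Y. Ye, Clifford deformations of Koszul Frobenius algebras and noncommutative quadrics, arXiv:1905.04699.

\bibitem[Ka]{Ka} D. Kaledin, Spectral sequences for cyclic homology, arXiv:1601.00637.

\bibitem[KNS]{KNS} D. Kazhdan, V. Nistor and P. Schneider, Hochschild and cyclic homology of finite type algebras, Selecta Math. (N.S.) {\bf 4} (1998), 321--359.

\bibitem[Lo]{Lo} J.-L. Loday, {\it Cyclic Homology}, 2nd ed., Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem[Mi]{Mi} J. Milnor, {\it Singular Points of Complex Hypersurfaces}, Ann. of Math. Stud. 61, Princeton Univ. Press, 1968.

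\bibitem[MO]{MO} J. Milnor and P. Orlik, Isolated singularities defined by weighted homogeneous polynomials, Topology {\bf 9} (1970), 385--393.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, Hochschild (co)homology of the second kind I, Trans. Amer. Math. Soc. {\bf 364} (2012), 5311--5368.

\bibitem[PS]{PS} D. Pomerleano and P. Seidel, The quantum connection, Fourier-Laplace transform, and families of $A_\infty$-categories, arXiv:2308.13567.

\bibitem[Sh]{Sh} J. Shamash, The Poincar\'e series of a local ring, J. Algebra {\bf 12} (1969), 453--470.

\bibitem[Sk]{Sk} D. Shklyarov, On a Hodge theoretic property of the K\"unneth map in periodic cyclic homology, arXiv:1207.5533.

\bibitem[SV]{SV} S.P. Smith and M. Van den Bergh, Noncommutative quadric surfaces, J. Noncommut. Geom. {\bf 7} (2013), 817--856.

\bibitem[SZ]{SZ} J.T. Stafford and J.J. Zhang, Homological properties of (graded) Noetherian PI rings, J. Algebra {\bf 168} (1994), 988--1026.

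\bibitem[Ue]{Ue} K. Ueyama, Graded maximal Cohen-Macaulay modules over noncommutative graded Gorenstein isolated singularities, J. Algebra {\bf 383} (2013), 85--103.

\end{thebibliography}

\end{document}
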